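# What the Liouvillian Forgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oganesyan, Chalker and Sondhi found that the $N_L$-flavor Liouvillian theory of the quantum Hall plateau transition gives unphysical two-particle Green functions. Their derivation was restricted to $N_L=\infty$ and, in the Landau level, to infinite momentum. We go beyond both restrictions. For every $N_L>1$ we prove that the random matrix Green functions fail to factorize and are singular inside the band, and that the quantum Hall spectral function at zero momentum is not positive. We count the zero modes exactly. On a torus, at most one survives besides the $N_L$ charges. In the infinite plane, the total weight of the elastic peak is at most $1/N_L$. Finally, we solve the open problem of undoing the energy integration at $N_L=\infty$ and small momentum. The diffusion pole turns into a branch point, $(-i\omega+Dq^2+E^2/4\Gamma)^{-3/2}$ with $\Gamma$ logarithmic in frequency, and all the diffusing weight collapses onto the band center.

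## I. INTRODUCTION

In the accepted picture of the integer quantum Hall effect, all states in a disordered Landau level are localized except at one energy, where the localization length diverges with an exponent $\nu$ [1]. Sinova, Meden and Girvin (SMG) [2] proposed to extract $\nu$ from the energy-integrated density correlator, which is the resolvent of a Liouvillian (see also [3]). Moore, Zee and Sinova [4] gave the Liouvillian $N_L$ flavors. This makes the self-consistent Born approximation (SCBA) of SMG exact at $N_L=\infty$, and they estimated $\nu$ from the $1/N_L$ correction.

Oganesyan, Chalker and Sondhi (OCS) [5] tested this program with an algorithm that undoes the energy integration. At $N_L=\infty$ the resulting random matrix Green functions do not factorize and have singularities inside the band. The same holds in the Landau level as $q\to\infty$. For finite $N_L$, OCS gave numerical evidence that the theory differs qualitatively from $N_L=1$. Moore [6] also concluded this from simulations, and related it to the loss of certain nonlinear geometric invariants.

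Two defenses of the method remain. The pathologies might be artifacts of setting $N_L=\infty$. They might also be confined to large momenta, whereas $\nu$ is determined at $q\to0$. OCS left the energy unintegration near $q=0$ as an open problem.

We show that neither defense holds. First, we identify the OCS algorithm with Weyl ordering of two operators, the energies of the particle and the hole. For $N_L>1$ these do not commute, energy is not conserved, and the spectral function at $q=0$ is not positive. Second, we find the exact number of zero modes for every $N_L$ and every system size, and we bound their density in the infinite Landau level. Third, we prove both random matrix pathologies of OCS for every $N_L>1$. Fourth, we carry out the unintegration at $N_L=\infty$ and small $q$. In a scaling limit specified in Sec. V, the result is

$$
K^{+-}(E,\omega;q)\simeq\frac{\pi}{2\sqrt\Gamma}\Big(-i\omega+Dq^2+\frac{E^2}{4\Gamma}\Big)^{-3/2},\qquad \Gamma=\frac{\gamma^2v^2}{2D}\ln\frac{v}{|\omega|}. \tag{1}
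$$

Here $v$ and $\gamma$ are the strength and range of the disorder, and $D$ is the SCBA diffusion constant.

Section II sets up the formalism and Sec. III counts zero modes. Sections IV and V treat random matrices and the Landau level, and Sec. VI lists what remains open. Three appendices contain the longer proofs.

## II. GENERAL CONSIDERATIONS

### A. The Liouvillian with $N_L$ flavors

Write $n=N_L$ and $\theta=2/(n+1)$. Let $e_\alpha$ be a basis of the real symmetric $n\times n$ matrices with ${\rm tr}\,e_\alpha e_\beta=\delta_{\alpha\beta}$, and put $T_\alpha=\sqrt\theta\,e_\alpha$. Then

$$
\sum_\alpha (T_\alpha)_{ij}(T_\alpha)_{kl}=\frac{\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{n+1}. \tag{2}
$$

Contracting indices gives

$$
\sum_\alpha T_\alpha^2=1,\qquad \sum_{\alpha\beta}T_\alpha T_\beta T_\alpha T_\beta=\chi\equiv\frac{n+3}{(n+1)^2}. \tag{3}
$$

Both $\theta$ and $\chi$ equal one at $n=1$ and are smaller for all $n>1$.

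Let $H_\alpha$ be independent copies of a centered Gaussian $N\times N$ Hamiltonian $H$, and set $H_{ij}=\sum_\alpha(T_\alpha)_{ij}H_\alpha$. The $H_{ij}$ with $i\le j$ are independent. On $n$-tuples of operators $X=(X_1,\dots,X_n)$, with inner product $\sum_i{\rm Tr}\,X_i^\dagger Y_i$, define

$$
(AX)_i=\sum_jH_{ij}X_j,\quad (BX)_i=\sum_jX_jH_{ij},\quad {\cal L}=A-B,\quad {\cal M}=\tfrac12(A+B). \tag{4}
$$

This ${\cal L}$ is the orthogonal $n$-flavor Liouvillian of [4,5]. OCS have $n$ in place of $n+1$ in Eq. (2), which only changes the unit of energy.

We write $\langle\cdots\rangle_X$ for the disorder-averaged expectation value in the normalized state that has the operator $X$ in flavor 1. By $O(n)$ invariance the choice of flavor does not matter.

### B. Energy unintegration as operator ordering

The OCS algorithm replaces ${\cal L}$ by $pA-hB$. It takes the coefficient of $p^j(-h)^k$ in $\langle(pA-hB)^{j+k}\rangle$, divides by $\binom{j+k}{j}$, and attaches the factor $E_+^{-j-1}E_-^{-k-1}$, where $E_\pm=E\pm\omega/2$.

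The resulting coefficient $m_{jk}$ is the average over all orderings of $j$ factors $A$ and $k$ factors $B$. Its generating function is therefore $\langle e^{-i(t_1A-t_2B)}\rangle$. With $t=(t_1+t_2)/2$ and $\tau=t_1-t_2$, this is

$$
C(t,\tau)=\big\langle e^{-i(t{\cal L}+\tau{\cal M})}\big\rangle\equiv\int dE\,d\omega\,R(E,\omega)\,e^{-i(\omega t+E\tau)}. \tag{5}
$$

For ${\rm Im}\,\omega>0$ the unintegrated Green function is

$$
K^{+-}(E,\omega)=\int_0^\infty dt\int_{-2t}^{2t}d\tau\;e^{i\omega t+iE\tau}\,C(t,\tau). \tag{6}
$$

Indeed, the domain of integration is $t_1,t_2>0$, and integrating the Taylor series of $C$ term by term gives $\sum m_{jk}E_+^{-j-1}E_-^{-k-1}$. Thus Eq. (6) continues the OCS series when that converges, and is its Borel sum otherwise.

The other quadrants of the $(t_1,t_2)$ plane give $K^{-+}$, $K^{++}$ and $K^{--}$, and $R=(K^{+-}+K^{-+}-K^{++}-K^{--})/4\pi^2$ is the two-particle spectral function. Equation (5) identifies $R$ as the Wigner distribution of the pair $(A,B)$, an object studied for general operators in [7,8].

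### C. Loss of energy conservation

Take $X=1$, which is the sector $q=0$ of an extended system. For $n=1$ we have $R=\rho(E)\delta(\omega)$, with $\rho$ the normalized density of states. For general $n$,

$$
\int\omega^2R=0,\qquad\int\omega^2E^2R=\frac{1-\chi}{6}\,\kappa,\qquad \kappa=\frac1N\big\langle{\rm Tr}\,[H,H']^\dagger[H,H']\big\rangle, \tag{7}
$$

where $H'$ is an independent copy of $H$.

To derive this, note that ${\cal L}$ annihilates the state $e\otimes1$, where $e$ is the flavor vector. This gives the first equation. It also removes five of the six orderings in the second, leaving $\frac16\langle{\cal M}{\cal L}^2{\cal M}\rangle$. Now

$$
{\cal L}{\cal M}(e\otimes1)=\sum_{\alpha<\beta}[T_\alpha,T_\beta]e\otimes[H_\alpha,H_\beta].
$$

Distinct terms are orthogonal on average, and Eq. (3) gives $\sum_{\alpha<\beta}[T_\alpha,T_\beta]^\dagger[T_\alpha,T_\beta]=1-\chi$. Equation (7) follows.

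A positive $R$ obeying the first equation would be supported at $\omega=0$, and the second integral would vanish. Hence *for every $n>1$ and every ensemble with $\kappa>0$, the spectral function at $q=0$ is not positive and violates the Ward identity $\omega R=0$.* The cause is that the energy operator ${\cal M}(e\otimes1)$ is no longer annihilated by ${\cal L}$.

## III. ZERO MODES

### A. Exact count

At $n=1$ every function of $H$ is conserved (compare [9]), and ${\cal L}$ has $N$ zero modes. We now ask how many survive. Suppose that $H$ has nondegenerate covariance on the complex Hermitian matrices, as in the Gaussian unitary ensemble (GUE). *Then for all $n\ge2$ and all $N$, with probability one,*

$$
\dim\ker{\cal L}=\begin{cases}n+1,& n\text{ odd and }N\text{ even},\\ n,&\text{otherwise}.\end{cases} \tag{8}
$$

The identity in each flavor supplies $n$ zero modes, the charges. The remaining space of traceless $X_i$ is invariant and has dimension $n(N^2-1)$. On it ${\cal L}$ is antisymmetric for the bilinear form $\sum_i{\rm Tr}\,Y_iX_i$, so its rank is even. This proves that Eq. (8) is a lower bound.

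The minors of ${\cal L}$ are polynomials in the $H_{ij}$, and a nonzero polynomial vanishes only on a null set of Hermitian matrices. It therefore suffices to attain the bound for one choice of complex matrices $H_{ij}=H_{ji}$.

For $n=2$, let $J_z,J_\pm$ be spin matrices of dimension $N$, and let ${\cal J}_a=[J_a,\cdot\,]$. Choose $H_{11}=-J_+$, $H_{12}=J_z$ and $H_{22}=J_-$. The Liouvillian becomes

$$
{\cal L}_2=\begin{pmatrix}-{\cal J}_+&{\cal J}_z\\ {\cal J}_z&{\cal J}_-\end{pmatrix}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\,\vec\sigma\cdot\vec{\cal J}. \tag{9}
$$

Under $\vec{\cal J}$ the traceless matrices decompose into spins $j=1,\dots,N-1$. On spin $j$ the spin-orbit operator $\vec\sigma\cdot\vec{\cal J}$ has eigenvalues $j$ and $-j-1$, so ${\cal L}_2$ is invertible there.

Appendix A gives an example with $n=3$ that has at most one traceless zero mode. Block-diagonal sums of the two examples cover every $n\ge2$ and complete the proof.

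Real Hamiltonians, as in the Gaussian orthogonal ensemble (GOE), behave differently. There ${\cal L}$ exchanges symmetric and antisymmetric matrices, and the mismatch of dimensions forces at least $nN$ zero modes. The example $H_{ij}=\delta_{ij}J_z$ shows that the number is almost surely exactly $nN$.

### B. Consequences at long times

Let $P$ project onto $\ker{\cal L}$. The time average of $C(t,0)$ is $f_X=\langle P\rangle_X$. This is the weight of the elastic peak at $\omega=0$, which measures permanent memory of the initial state.

Sum $f_X$ over an orthonormal basis of traceless operators. At $n=1$ the sum is $N-1$. For $n\ge2$ and complex $H$, Eq. (8) shows that it is *exactly zero*, except for odd $n$ and even $N$, where it is $1/n$.

When only the charges are conserved, first-order degenerate perturbation theory in $\tau/t$ also gives, for $X=1$,

$$
\lim_{t\to\infty}C(t,\tau)=\big\langle e^{-i\tau P{\cal M}P}\big\rangle_1,\qquad (P{\cal M}P)_{ij}=\frac{{\rm Tr}\,H_{ij}}N. \tag{10}
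$$

At $n=1$ the left side is the Fourier transform of $\rho(E)$. Here it is the transform of a distribution with variance $\langle({\rm Tr}\,H/N)^2\rangle$. The conserved weight therefore concentrates at $E=0$ whenever ${\rm Tr}\,H/N$ is self-averaging.

Equation (8) also suggests the origin of an oscillation that OCS observed numerically for the GUE with $N=2$. Their Liouvillian density of states vanishes as $\omega\to0$ only for odd $n$. These are exactly the cases with an extra level pinned at zero, and such a level repels its neighbors in the standard antisymmetric ensembles [10].

## IV. RANDOM MATRIX THEORY

### A. Large $N$ at fixed $N_L$

Let $H$ belong to the GUE or GOE, normalized so that its band is $|E|<2v$. In this section $\langle\cdots\rangle$ is the averaged, normalized trace over all $nN^2$ states, and $N\to\infty$. At $n=1$ the result is $R=\rho(E_+)\rho(E_-)$. It factorizes, and it is analytic in the open square $|E_\pm|<2v$.

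We use Voiculescu's theorem [11]. Normalized traces of products of the $H_\alpha$ converge in mean square to vacuum expectation values of the same products of $v(l_\alpha+l_\alpha^\dagger)$. Here $l_\alpha^\dagger l_\beta=\delta_{\alpha\beta}$, and $l_\alpha^\dagger$ annihilates the vacuum.

The trace of a product of $A$'s and $B$'s splits into a flavor trace and two such traces. Right multiplication reverses the order in one of them, which does not change its limit. We may therefore write $A=v(a+a^\dagger)$ and $B=v(b+b^\dagger)$, with

$$
a=\sum_\alpha T_\alpha\otimes l_\alpha\otimes1,\qquad b=\sum_\alpha T_\alpha\otimes1\otimes l_\alpha. \tag{11}
$$

By Eq. (3), $a^\dagger a=b^\dagger b=1$. Hence $A$ and $B$ separately obey the semicircle law, and $R$ has the correct marginals $\rho(E_\pm)$ for every $n$.

### B. Bandwidth

The ranges of $a$ and $b$ have limited overlap. Given vectors $\Psi$ and $\Phi$, put $\psi_\alpha=(l_\alpha^\dagger\otimes1)\Psi$ and $\phi_\beta=(1\otimes l_\beta^\dagger)\Phi$. Display the flavor index $k$, set $\psi_{ij,k}=\sum_\alpha(e_\alpha)_{ij}\psi_{\alpha,k}$, and do the same for $\phi$. Then $\sum_{ijk}\|\psi_{ij,k}\|^2=\sum_\alpha\|\psi_\alpha\|^2\le\|\Psi\|^2$, and the Schwarz inequality gives

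$$
|\langle\Phi|a^\dagger b|\Psi\rangle|=\theta\,\Big|\sum_{ijk}\langle\phi_{jk,i}|\psi_{ij,k}\rangle\Big|\le\theta\,\|\Phi\|\,\|\Psi\|. \tag{12}
$$

Bounding the creation and annihilation parts separately, as is standard for free variables [12], we obtain for real $p,h$

$$
\|pA+hB\|\le2v\,\|pa+hb\|\le2v\sqrt{p^2+h^2+2\theta|ph|}. \tag{13}
$$

In particular, *the limiting Liouvillian density of states vanishes for*

$$
|\omega|>\omega_n\equiv4v\sqrt{\frac{n+3}{2n+2}}.
$$

This equals the true edge $4v$ at $n=1$ and the OCS value $2\sqrt2\,v$ at $n=\infty$. It is less than $4v$ for every $n>1$.

### C. Singularities and factorization

For complex $\zeta_1,\zeta_2$, the norm of $e^{-i(\zeta_1A+\zeta_2B)}$ is at most $\exp\|A\,{\rm Im}\,\zeta_1+B\,{\rm Im}\,\zeta_2\|$. By the Paley–Wiener theorem, used as in [7,8], Eq. (13) then confines the support of $R$ to

$$
|E_\pm|\le2v,\qquad |E_+|+|E_-|\le\omega_n.
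$$

For $n>1$, therefore, $R$ vanishes in an open triangle at each corner of the square.

However, $R$ does not vanish throughout the open square. In the strip $\omega_n-2v<E_+<2v$ its support lies strictly inside the square, and its marginal $\rho(E_+)$ is positive. So $R$ cannot be real analytic in the square. *For every $n>1$, at least one of the Green functions $K^{\pm\pm},K^{\pm\mp}$ is singular with both energies inside the band.*

Factorization fails already at fourth order. Of the six orderings of $A^2B^2$, four have the value $v^4$, and the two alternating ones have the value $\chi v^4$. Hence

$$
m_{22}-m_{20}\,m_{02}=-\frac{1-\chi}{3}\,v^4, \tag{14}
$$

which is nonzero for every $n>1$. At $n=\infty$ this gives $m_{22}=2v^4/3$, the moment of the uniform disk $E_+^2+E_-^2<4v^2$ found by OCS.

## V. THE QUANTUM HALL TRANSITION

### A. Finite $N_L$

Set the magnetic length to one. The magnetic translations obey $\tau_{\bf k}\tau_{\bf q}=e^{i{\bf k}\wedge{\bf q}/2}\tau_{{\bf k}+{\bf q}}$. The projected Hamiltonian is

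$$
H=\int d^2k\,U_{\bf k}\tau_{\bf k},\qquad\langle U_{\bf k}U_{{\bf k}'}\rangle=W(k)\,\delta({\bf k}+{\bf k}'),\qquad W(k)=\frac{\gamma^2v^2}{2\pi}e^{-\gamma^2k^2/2}. \tag{15}
$$

This is the family studied by SMG. White noise is $\gamma=1$, and smooth disorder is $\gamma>1$. We take $X=\tau_{\bf q}$ and omit the overall form factor $e^{-q^2/2}/2\pi$.

The preceding results carry over as follows.

- At $q=0$, Eq. (7) holds with $\kappa=\int\!\!\int W(k)W(k')\,4\sin^2({\bf k}\wedge{\bf k}'/2)=2v^4/(1+\gamma^4)>0$.
- As $q\to\infty$, contractions between $A$ and $B$ vanish because they carry phases $e^{i{\bf q}\wedge{\bf k}}$. Equation (14) therefore holds in this limit as well.
- On a torus with $N$ flux quanta, the $\tau_{\bf k}$ span all matrices and $W>0$. The covariance is nondegenerate, so Eq. (8) applies. The variance associated with Eq. (10) is asymptotically $\gamma^2v^2/N$.

The torus result takes the long-time limit before the infinite-volume limit. For the opposite order, let $f(q)$ be the weight of the elastic peak in the infinite plane. We prove in Appendix B that, *for every $n$,*

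$$
\int\frac{d^2q}{2\pi}\,f(q)\le\frac1n. \tag{16}
$$

At $n=1$ the left side is the fraction of states that are localized, which is one in the accepted picture. With two flavors it is already at most one half.

### B. Energy unintegration at $N_L=\infty$, as $q\to0$

Set $v=1$. For $|\sigma|\le2$ and ${\rm Re}\,z>0$ define

$$
g(q)=\big\langle[z+i({\cal L}+\sigma{\cal M})]^{-1}\big\rangle_{\tau_{\bf q}}=\int_0^\infty dt\,e^{-zt}\,C(t,\sigma t).
$$

As $n\to\infty$ the moments of ${\cal L}+\sigma{\cal M}$ reduce to sums of noncrossing diagrams. They grow at most exponentially and the odd ones vanish, so they define an even probability measure of compact support. In particular $g>0$ for real $z>0$. Summing the diagrams gives the deformed SCBA,

$$
\frac1{g(q)}=z+\int d^2q'\,W({\bf q}-{\bf q}')\Big[2+\frac{\sigma^2}2-\Big(2-\frac{\sigma^2}2\Big)\cos{\bf q}\wedge{\bf q}'\Big]g(q'). \tag{17}
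$$

The angular integral follows from $\int\frac{d\varphi}{2\pi}e^{a\cos\varphi}\cos(b\sin\varphi)=I_0(\sqrt{a^2-b^2})$. Put $x=\gamma^2q^2/2$ and $\varrho=1-\gamma^{-4}$, and let $\pi_m(x)=e^{-x}x^m/m!$. Expanding the Bessel functions turns Eq. (17) into

$$
\frac1{g(x)}=\sum_{m\ge0}a_m\pi_m(x),\qquad a_m=z+c_mg_m,\qquad g_m=\int_0^\infty\pi_m\,g\,dx, \tag{18}
$$

where $c_m=2+\sigma^2/2-(2-\sigma^2/2)\varrho^m$. The kernel is now a sum of positive rank-one terms. Its lowest coefficient is $c_0=\sigma^2$, which vanishes at $\sigma=0$ because charge is conserved.

Appendix C uses this positivity to prove the following. As real $z\downarrow0$ and $\sigma\to0$, in any manner, $a_0\to0$ and $a_1$ tends to a finite limit $a_*>0$. Moreover, uniformly in this limit and for $x\le1$,

$$
\frac{e^x}{g(x)}=a_0+a_1x+O(x^2),\qquad g_0=\frac1{a_1}\ln\frac1{a_0}+O(1). \tag{19}
$$

The diffusion constant is thus $D=\gamma^2a_*/2$. SMG found numerically that $D\approx0.965$ for white noise.

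We now take $\lambda\to0$ with

$$
z=\lambda\zeta,\qquad q=\sqrt\lambda\,k,\qquad\sigma=s\sqrt{\lambda/\Gamma},\qquad\Gamma=a_*^{-1}\ln(1/\lambda). \tag{20}
$$

Here $\zeta>0$ and $k$ are fixed, and $s$ is fixed or convergent. Then $a_0=\lambda(\zeta+s^2g_0/\Gamma)$. Since $a_0\ge\lambda\zeta$, Eq. (19) gives $g_0/\Gamma\le1+o(1)$. So $a_0$ is of order $\lambda$, and a second use of Eq. (19) gives $g_0/\Gamma\to1$. Therefore

$$
\lambda\,g\to\frac1{\zeta+Dk^2+s^2}. \tag{21}
$$

The left side is the Stieltjes transform of the spectral measure of $({\cal L}+\sigma{\cal M})/\lambda$. The right side is that of a Lorentzian of half-width $Dk^2+s^2$. Convergence for all $\zeta>0$ implies weak convergence of these probability measures, and hence convergence of their Fourier transforms. Choosing $s=\tau/t$, we find for every $t>0$ and every real $\tau$

$$
C\Big(\frac t\lambda,\frac{\tau}{\sqrt{\lambda\Gamma}}\Big)\to\exp\Big(-Dk^2t-\frac{\tau^2}t\Big). \tag{22}
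$$

Insert this in Eq. (6), with $\omega=i\lambda\zeta$ and $E=\sqrt{\lambda\Gamma}\,\epsilon$. Now $\zeta$ may be any complex number with positive real part. In the scaled variables the limits on $\tau$ are $\pm2t\sqrt{\Gamma/\lambda}$, which recede to infinity.

Integration against a smooth, rapidly decreasing function of $\epsilon$ supplies an integrable weight in $\tau$. Since $|C|\le1$, dominated convergence applies. The Gaussian integral over $\tau$ then gives, *as a distribution in $\epsilon$,*

$$
\lambda^{3/2}\Gamma^{1/2}K^{+-}\to\int_0^\infty dt\,\sqrt{\pi t}\;e^{-(\zeta+Dk^2+\epsilon^2/4)t}=\frac\pi2\Big(\zeta+Dk^2+\frac{\epsilon^2}4\Big)^{-3/2}. \tag{23}
$$

This is the precise meaning of Eq. (1). As a check, integrating Eq. (1) with $\int dE/2\pi$ gives $1/(-i\omega+Dq^2)$, the SCBA diffusion pole with its full weight.

### C. Interpretation

We can also hold the unscaled $\tau$ fixed, so that $s\to0$ in Eq. (21). The same argument shows that, for any fixed test function $F$,

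$$
(-i\omega+Dq^2)\int\frac{dE}{2\pi}\,F(E)\,K^{+-}(E,\omega;q)\to F(0). \tag{24}
$$

For a true Hamiltonian, the Ward identity at $q=0$ requires the limit to be $\int\rho F\,dE$. *The large-$N_L$ theory replaces the density of states in the diffusion pole by $\delta(E)$.* The analytic structure also differs from that at $q\to\infty$. There OCS found $K^{+-}$ to be analytic inside the band, while here its scaling form has a branch point at the band center.

Equation (22) has a simple reading. In unscaled units, the variable $E$ at time $t$ is Gaussian with variance $2\Gamma/t$. Compare a classical particle that diffuses with constant $D$, independently of a static potential with spectrum $W$. The time average of the potential along its path has variance

$$
\frac2t\int_0^tdt'\Big(1-\frac{t'}t\Big)\int d^2k\,W(k)\,e^{-Dk^2t'}\simeq\frac{2\pi W(0)}{D}\,\frac{\ln t}t=\frac{2\Gamma}t.
$$

The two agree, coefficient included. The $t\ln t$ law for the accumulated potential is that of a planar random walk in random scenery [13]. The Liouvillian particle thus behaves as if it sampled the whole potential landscape, with no constraint from its initial energy.

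The scaling form does contain a length, $2\sqrt{\Gamma D}/|E|$, which diverges at the band center. The classical comparison shows that such a length requires neither localization nor quantum interference.

## VI. SUMMARY AND OUTLOOK

Adding Liouvillian flavors preserves charge conservation and destroys energy conservation. For every $N_L>1$, the spectral function at $q=0$ is not positive, the random matrix Green functions have both pathologies found by OCS, and a finite Landau level keeps at most one zero mode besides the charges. At $N_L=\infty$ the long-wavelength Green function is given by Eq. (1). The failure of the large-$N_L$ limit therefore reaches the regime from which $\nu$ was to be extracted.

Several questions remain. We have not proved that transport is diffusive at finite $N_L$ in the infinite plane, as the simulations of [6] suggest. Equation (8) leads us to expect that the left side of Eq. (16) vanishes for $N_L\ge2$, but we have established only the bound. Equation (23) is proved after smearing in energy, and for frequencies that approach zero along rays in the upper half plane. We have not examined the $1/N_L$ correction to it.

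## APPENDIX A: AN EXAMPLE WITH THREE FLAVORS

Extend Eq. (9) by $H_{13}=J_-$, $H_{23}=V\equiv J_zJ_+$ and $H_{33}=\Lambda J_z$, and work with traceless matrices. Eliminating $X_1$ and $X_2$ leaves $(\Lambda{\cal J}_z+\Xi)X_3=0$, where

$$
{\rm Tr}\,y\,\Xi x={\rm Tr}\big([J_-,y]Y_1+[V,y]Y_2\big),\qquad(Y_1,Y_2)={\cal L}_2^{-1}\big([J_-,x],[V,x]\big). \tag{A1}
$$

The kernel of ${\cal J}_z$ consists of diagonal matrices. For large $\Lambda$, eliminating the off-diagonal ones leaves the restriction of this form, up to $O(1/\Lambda)$. It suffices to show that the restriction has at most one null vector.

Let $x_j$ be the real diagonal matrix of spin $j$, for $1\le j\le N-1$, and let $C_j=j(j+1)$. The matrix $x_j$ is a polynomial of degree $j$ in $J_z$. Direct substitution shows that

$$
{\cal L}_2^{-1}({\cal J}_-x_j,\,0)=-C_j^{-1}\big({\cal J}_-^2x_j,\;2{\cal J}_-x_j\big). \tag{A2}
$$

The operator ${\cal L}_2$ maps ${\cal J}_z$-weights $(m,m+1)$ to $(m+1,m)$. So the terms of Eq. (A1) with two $J_-$'s or two $V$'s have total weight $\mp3$, and their traces vanish. One cross term follows from Eq. (A2), and the other from the antisymmetry of ${\cal L}_2^{-1}$. Thus

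$$
{\rm Tr}\,x_k\Xi x_j=\frac{2Q_{kj}}{C_k}-\frac{2Q_{jk}}{C_j},\qquad Q_{jk}={\rm Tr}\,[V,x_k][J_-,x_j]. \tag{A3}
$$

Write $J_+|m\rangle=w_m|m+1\rangle$ and $\Delta x(m)=x(m+1)-x(m)$. Then

$$
Q_{jk}=-\sum_m(m+1)\,w_m^2\,\Delta x_j(m)\,\Delta x_k(m).
$$

The same expression without the factor $m+1$ equals ${\rm Tr}\,[J_+,x_k][J_-,x_j]$, which vanishes for $j\ne k$. So the $\Delta x_j$ are orthogonal polynomials of degree $j-1$ for the weight $w_m^2$.

By their three-term recurrence, $Q$ is symmetric and tridiagonal with $Q_{j,j+1}\ne0$. The matrix (A3) is therefore tridiagonal with a nonzero superdiagonal. Such a matrix has at most one null vector.

## APPENDIX B: THE ELASTIC PEAK IN THE INFINITE PLANE

### 1. Setting

Now ${\cal L}$ acts on $n$-tuples of Hilbert–Schmidt operators. The Weyl symbol of $H$ is a smooth stationary Gaussian field, and almost surely each of its derivatives grows at most linearly. So ${\cal L}$ preserves the operators with Schwartz kernels.

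For any fixed such $Y$, Wick's theorem gives $\langle\|{\cal L}^kY\|^2\rangle\le c^kk!\,\|Y\|^2$. Almost surely, therefore, ${\cal L}$ has a dense set of analytic vectors, and it is essentially self-adjoint by Nelson's theorem [14].

We use the von Neumann dimension [15]. Let $|{\bf r}\rangle$ be the coherent states and $Q_{\bf r}$ the operator of left multiplication by $|{\bf r}\rangle\langle{\bf r}|$, so that $\int d^2r\,Q_{\bf r}/2\pi=1$. For a random closed subspace ${\cal K}$ that is covariant under translations, with projector $P_{\cal K}$, set

$$
d({\cal K})=\langle{\rm Tr}\,P_{\cal K}Q_0\rangle.
$$

This is additive, and it vanishes only if ${\cal K}=0$ almost surely. For a bounded covariant map $U$, inserting the resolution of the identity and translating gives $\langle{\rm Tr}\,U^\dagger UQ_0\rangle=\langle{\rm Tr}\,UU^\dagger Q_0\rangle$. By polar decomposition, $d({\cal K})\le d({\cal K}')$ whenever such a map injects ${\cal K}$ into ${\cal K}'$.

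The averaged projector onto $\ker{\cal L}$ is multiplication by $f(q)$. Hence $d(\ker{\cal L})=n\int d^2q\,f(q)/2\pi$, and we must show that $d(\ker{\cal L})\le1$.

### 2. First components of zero modes commute

Shift $H_{11}$ by $\eta\,\delta H$, where $\delta H=\int d^2k\,\phi({\bf k})\tau_{\bf k}$ is Hermitian and $\phi$ is smooth with compact support. This adds a bounded term $\eta\,\delta{\cal L}$ to ${\cal L}$. Let $P_\eta$ project onto the new kernel. Subtracting the two zero-mode equations gives

$$
P_\eta\,\delta{\cal L}\,P_{\eta'}=0\qquad(\eta\ne\eta').
$$

Projectors form a separable metrizable space in the strong topology, so only countably many of the points $(\eta,P_\eta)$ are isolated. At all the others we can pass to the limit and obtain $P_\eta\,\delta{\cal L}\,P_\eta=0$.

Since $\int|\phi|^2/W<\infty$, the shift preserves null sets of the Gaussian measure. Fubini's theorem then gives $P\,\delta{\cal L}\,P=0$ almost surely. In other words, ${\rm Tr}\,\delta H\,[Y_1,X_1^\dagger]=0$ for all zero modes $X,Y$. A countable dense set of $\phi$ yields $[Y_1,X_1^\dagger]=0$.

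The kernel is closed under taking adjoints. Its first components are therefore commuting normal compact operators, all diagonal in one orthonormal basis $\varphi_k$. Their closed span has $d\le\langle\sum_k|\langle0|\varphi_k\rangle|^2\rangle=1$.

For $n=1$ this proves the bound. It also shows that the eigenvalues of $H$ are simple, so $d(\ker{\cal L})$ is the fraction of states in the point spectrum.

### 3. A zero mode is determined by its first component

We prove this by induction on $n$, the case $n=1$ being trivial. Let ${\cal K}'$ be the kernel of the Liouvillian restricted to flavors $2,\dots,n$. It is independent of the $H_{1j}$. By the induction hypothesis its elements are determined by $X_2$, and so $d({\cal K}')\le1$.

A zero mode with $X_1=0$ lies in ${\cal K}'$ and satisfies $\sum_{j\ge2}[H_{1j},X_j]=0$, in the sense of matrix elements between Schwartz vectors.

Let $H'$ be an independent copy of $H_{12}$. Replacing $H_{12}$ by $H_{12}\cos\vartheta+H'\sin\vartheta$ leaves the ensemble unchanged. With $\xi=e^{i\vartheta}$ and $G=H_{12}-iH'$, the condition becomes

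$$
\xi^2[G,X_2]+2\xi\sum_{j\ge3}[H_{1j},X_j]+[G^\dagger,X_2]=0. \tag{B1}
$$

Its solution spaces ${\cal K}_\xi\subset{\cal K}'$ all have the same dimension $d_0$.

The leading coefficient, $X\mapsto[G,X_2]$, is almost surely injective on ${\cal K}'$. To see this, fix the $H_{ij}$ with $i,j\ge2$, and choose a basis $\varphi_k$ that diagonalizes all the $X_2$. Since $\langle\|G\psi\|^2\rangle\propto\|\psi\|^2$, and likewise for $G^\dagger$, rapidly convergent Schwartz approximations extend the matrix elements to this basis almost surely.

The equation $[G,X_2]=0$ then reads $(x_l-x_k)\langle\varphi_k|G|\varphi_l\rangle=0$, where $x_k$ are the eigenvalues of $X_2$. Each of these countably many matrix elements is Gaussian with positive variance, because $W>0$, so almost surely none vanishes. All the $x_k$ are therefore equal. As $X_2$ is Hilbert–Schmidt, $X_2=0$, and so $X=0$.

Now take $X^{(r)}\in{\cal K}_{\xi_r}$ for distinct $\xi_1,\dots,\xi_M$, and put $S_j=\sum_r\xi_r^jX^{(r)}$. By Eq. (B1) and the injectivity just proved, $S_j=S_{j+1}=0$ implies $S_{j+2}=0$. So if $S_0=S_1=0$, all the $S_j$ vanish, and the Vandermonde determinant forces every $X^{(r)}$ to vanish.

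Thus the map to $(S_0,S_1)$ injects $\bigoplus_r{\cal K}_{\xi_r}$ into ${\cal K}'\oplus{\cal K}'$. This gives $Md_0\le2$ for every $M$, so $d_0=0$.

The map $X\mapsto X_1$ is therefore injective on $\ker{\cal L}$. Together with part 2 this gives $d(\ker{\cal L})\le1$, which is Eq. (16).

## APPENDIX C: ESTIMATES FOR THE SELF-CONSISTENCY EQUATION

Let $0<z\le1$ and $|\sigma|\le2$. Constants depend only on $\gamma$. Put $c=2+\sigma^2/2$, so that $c_m\le c$ for all $m$ and $c_m\ge2\gamma^{-4}$ for $m\ge1$. Let $S$ be the operator with kernel $\sum_mc_m\pi_m(x)\pi_m(x')$. Equation (18) reads $1/g=z+Sg$.

### 1. Uniform bounds

Let $\bar g>0$ solve $1/\bar g=z+c\bar g$, so that $c\bar g^2<1$. Put $u=g-\bar g$ and $u_m=g_m-\bar g$. Subtracting the equations for $g$ and $\bar g$ gives

$$
\frac u{g\bar g}+Su=\frac\beta{\bar g},\qquad\beta(x)=\Big(2-\frac{\sigma^2}2\Big)\bar g^2e^{-x/\gamma^4}\le e^{-x/\gamma^4}. \tag{C1}
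$$

We first check that $u$ is square integrable. At fixed $z$ we have $(z+c/z)^{-1}\le g\le1/z$. Following [16], symmetrize the kernel to ${\cal F}=\sqrt{g\bar g}\,S\sqrt{g\bar g}$. Since $g\,Sg\le1$ and $S1\le c$, the Schwarz inequality bounds the row integrals of ${\cal F}$ by $\bar g\sqrt c<1$. So ${\cal F}$ is a strict contraction on both $L^\infty$ and $L^2$. The bounded function $u/\sqrt{g\bar g}$ equals $(1+{\cal F})^{-1}\beta\sqrt{g/\bar g}$, and hence lies in $L^2$.

Multiply Eq. (C1) by $u$ and integrate. With $y=g/\bar g$,

$$
\sum_mc_mu_m^2=\int dx\Big[\beta(y-1)-\frac{(y-1)^2}y\Big]\le\int\beta^2dx\le\frac{\gamma^4}2. \tag{C2}
$$

Here we used that the maximum of the bracket over $y>0$ is $(1-\sqrt{1-\beta})^2\le\beta^2$.

Equation (C2) bounds all the $a_m$ from above and gives $a_0\le z+{\rm const}\cdot|\sigma|$. Since $\sum_m\pi_m=1$, it follows that $g$ is bounded below, and hence so are the $g_m$. Thus the $a_m$ with $m\ge1$ lie between two positive constants, and

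$$
g(x)\le\frac{\rm const}{1-e^{-x}}. \tag{C3}
$$

### 2. The limit $z,\sigma\to0$

Every sequence $(z,\sigma)\to0$ has a subsequence along which all the $a_m$ converge, with $a_0\to0$. By Eq. (C3) and dominated convergence, the limit solves Eq. (18) at $z=\sigma=0$ for $m\ge1$.

Let $a$ and $a'$ be two such limits. By Eq. (C2) their difference is square summable. Then

$$
\sum_{m\ge1}\frac{(a_m-a_m')^2}{c_m}=\sum_{m\ge1}(a_m-a_m')(g_m-g_m')=-\int dx\;gg'\Big(\frac1g-\frac1{g'}\Big)^2\le0.
$$

The exchange of sum and integral is justified by Eq. (C3), because $\sum_m|a_m-a_m'|\pi_m(x)$ is square integrable and is $O(x)$ at the origin. Hence $a=a'$. In particular $a_1$ converges to some $a_*>0$.

Finally, the upper bound on the $a_m$ gives $e^x/g=a_0+a_1x+O(x^2)$ for $x\le1$, with a nonnegative remainder. On that interval $e^{-x}g$ therefore differs from $1/(a_0+a_1x)$ by a bounded function. By Eq. (C3), the region $x>1$ contributes $O(1)$ to $g_0$. Integrating gives $g_0=a_1^{-1}\ln(1/a_0)+O(1)$, which completes the proof of Eq. (19).
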